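\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Reg}{\mathcal{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sppt}{Sppt}

\begin{document}

\title[Whitney extension and smooth bumps on fractals]{A Whitney extension theorem and the optimal smoothness of bumps on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Borel theorem of Rogers, Strichartz and Teplyaev from a junction point of a p.c.f.\ fractal to an arbitrary closed subset of a metric space carrying a diffusion: every compatible family of jets of order $k\leq\infty$ is realized by a function in $\dom(\Delta^k)$. The only hypothesis is a lower bound for exit times from balls. It holds on p.c.f.\ fractals and Sierpinski carpets, and it is necessary for the estimates in the theorem. We also determine how smooth a non-negative bump can be. Under two-sided sub-Gaussian estimates with walk dimension $\beta$, there is one with $\|\Delta^ku\|_\infty\leq B^kM_k$ for some $B$ if and only if $\sum_k\sup_{n\geq k}M_n^{-1/(\beta n)}<\infty$. Finally, strictly positive smooth functions on compact spaces have partitions into non-negative smooth pieces, but non-negative ones need not, even on the Sierpinski gasket.
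\end{abstract}

\maketitle

\section{Introduction}

A function on a fractal is called smooth when it lies in the domain of every power of the Laplacian \cite{Kigami,Strbook}. Such functions do not usually form an algebra \cite{BST}, so the classical constructions that multiply by a cutoff have to be replaced. Rogers, Strichartz and Teplyaev \cite{RST} found replacements for three of them. Under a sub-Gaussian heat kernel bound they built non-negative smooth bumps and cut off functions in the range of the heat operator. On post-critically finite (p.c.f.) fractals they proved a Borel theorem, in which the numbers $\Delta^kf$ and $\partial_n\Delta^kf$ are prescribed at a junction point. From this they deduced that a smooth function on such a fractal can be partitioned subordinate to an open cover.

A Borel theorem including tangential derivatives is proved for the Sierpinski gasket in \cite{ORS}, and one for faces of cells in products of p.c.f.\ fractals in \cite{RS}. Trace and extension theorems for Sobolev spaces are known for particular subsets, among them self-similar subsets \cite{Jonsson,HK}, finite sets \cite{LRSU}, a side of the gasket \cite{CLST} and the boundary of a p.c.f.\ fractal \cite{CQ}. Extension problems on carpets and products are proposed in \cite{LRSU}.

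Our main result (Theorem~\ref{whitney}) is the analogue of Whitney's extension theorem \cite{Whitney}, of which Borel's theorem is the case of one point. It says that compatible jets of any finite or infinite order, on any closed set, belong to a function with the same order of smoothness. In finite order the extension is linear and bounded. We need neither self-similarity, finite ramification nor symmetry of the diffusion. The one hypothesis is the exit time bound \eqref{A1} below, and the theorem in turn implies this bound. As consequences we characterize the restrictions of $\dom(\Delta^k)$ to a compact set by polyharmonic data (Corollary~\ref{trace}), and obtain a Borel theorem at every point (Corollary~\ref{borel}). The latter includes the theorem of \cite{RST}, together with the tangential terms left out there.

We then ask how slowly the norms $\|\Delta^ku\|_\infty$ of a non-negative bump can grow. The answer (Theorem~\ref{DC}) is a Denjoy--Carleman criterion, valid for arbitrary sequences of bounds, in which the walk dimension $\beta$ replaces the Euclidean exponent $2$ (compare \cite{Chernoff}). For example, on the gasket and on the carpet a non-negative bump or a partition of unity can satisfy $\|\Delta^ku\|_\infty\leq B^k(k!)^s$ exactly when $s>\beta$. It can satisfy $\|\Delta^ku\|_\infty\leq B^k(k\log^\gamma(k+1))^{\beta k}$ exactly when $\gamma>1$.

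Lastly, the partitions of \cite{RST} give no control of signs. We show that on a compact space the pieces of a strictly positive function can be taken non-negative (Theorem~\ref{positive}), and that strict positivity cannot be dropped (Theorem~\ref{counter}).

The basic construction, in Section~\ref{resolvents}, adapts the method of alternately smoothing and truncating from \cite[Section 2]{RST}. We smooth with an infinite product of resolvents, in the spirit of the infinite convolutions of \cite[Section 1.3]{Hormander} and the factorizations of \cite{DM}. Extension by mollifying at the scale of the distance to the set is a Euclidean idea (see \cite{CZ,Stein}), and the stepwise propagation of smallness in Section~\ref{DCsection} is modeled on Bang's proof of the Denjoy--Carleman theorem \cite{Bang}.

\subsection*{Setting}

Let $(X,d)$ be a locally compact separable metric space and $C_b$ its space of bounded continuous functions, with supremum norm $\|\cdot\|$. Let $(Y_t,\PP_x)$ be a strong Markov process with continuous paths and infinite lifetime whose semigroup $P_t$ preserves $C_b$. We write $\tau_V$ for the exit time from $V$, and $\tau(x,r)$ for that from the open ball $B(x,r)$.

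If $f$ and $g$ are bounded and continuous on an open set $U$, then $\Delta f=g$ on $U$ means that Dynkin's formula
\begin{equation}\label{dynkin}
\EE_xf(Y_{t\wedge\tau_V})=f(x)+\EE_x\int_0^{t\wedge\tau_V}g(Y_s)\,ds
\end{equation}
holds for all $t>0$, all open $V$ with $\overline V\subset U$, and all $x\in V$. Letting $t\to0$ shows that $g(x)$ is determined by the values of $f$ near $x$. Let $\D^k(U)$ consist of those $f$ for which $f,\Delta f,\dots,\Delta^kf$ exist in this sense, with norm $\max_{j\leq k}\sup_U|\Delta^jf|$. Put $\D^k=\D^k(X)$, and call the elements of $\D^\infty=\bigcap_k\D^k$ smooth. On a compact fractal $\D^k$ is the space $\dom(\Delta^k)$ of the Neumann Laplacian.

We use three standard facts. The operator $\Delta$ is closed under uniform limits. The operator $J_\lambda=\lambda\int_0^\infty e^{-\lambda t}P_t\,dt$ maps $C_b$ onto $\D^1$, with inverse $I-\Delta/\lambda$. If $h\in C_b$ and $\phi$ is a Schwartz function supported in $(0,\infty)$, then $\Delta\int\phi(t)P_th\,dt=-\int\phi'(t)P_th\,dt$.

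Fix $\beta>1$. Our standing hypothesis is that for some $\eta>0$
\begin{equation}\label{A1}\tag{A1}
\PP_x\bigl(\tau(x,r)>\eta r^\beta\bigr)\geq\eta\qquad(x\in X,\ 0<r\leq1).
\end{equation}
It gives $\EE_x\exp(-r^{-\beta}\tau(x,r))\leq e^{-\kappa}$ for some $\kappa=\kappa(\eta)\in(0,1]$. To leave $B(x,\rho)$ the process must make at least $\lfloor\rho\lambda^{1/\beta}\rfloor$ successive exits from balls of radius $\lambda^{-1/\beta}$. The strong Markov property and Markov's inequality therefore show that, for any time $S$ independent of $Y$,
\begin{equation}\label{tail}
\PP_x\bigl(\tau(x,\rho)\leq S\bigr)\leq\EE\bigl[e^{\lambda S}\bigr]\exp\bigl(1-\kappa\rho\lambda^{1/\beta}\bigr)\qquad(\rho>0,\ \lambda\geq1).
\end{equation}

Two further conditions are needed only for converse statements. The first is that for some $\Lambda\geq1$
\begin{equation}\label{A2}\tag{A2}
P_{\Lambda r^\beta}1_{B(x,r)}\leq\tfrac12\qquad(x\in X,\ 0<r\leq1/\Lambda).
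\end{equation}
The second is a Harnack inequality: for some $H\geq1$, $t_0\in(0,1]$ and integer $N\geq2$,
\begin{equation}\label{A3}\tag{A3}
P_tu(y)\leq HP_{Nt}u(x)\qquad(0\leq u\in C_b,\ d(x,y)^\beta\leq t\leq t_0).
\end{equation}

Suppose that $P_t$ has a kernel with respect to a measure satisfying $\mu(B(x,r))\leq Cr^\alpha$, $\alpha>0$, and that it obeys the sub-Gaussian bound used in \cite{RST},
\begin{equation}\label{subg}
p(t,x,y)\leq Ct^{-\alpha/\beta}\exp\Bigl(-c\bigl(d(x,y)^\beta/t\bigr)^{1/(\beta-1)}\Bigr)\qquad(0<t\leq1).
\end{equation}
Integration gives \eqref{A2}. For small $\eta$ it also gives $\PP_x(d(x,Y_t)\geq r/2)\leq1/4$ when $t\leq\eta r^\beta$, and \eqref{A1} follows by the strong Markov property. If there is a lower bound of the same form, then comparing the two bounds gives \eqref{A3} for large $N$. Thus all three conditions hold on the Sierpinski gasket \cite{BP} and on generalized Sierpinski carpets \cite{BB}, with their geodesic metrics.

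Condition \eqref{A1} also holds if for all $x$ and $r\leq1$ there is $\varphi\in\D^1$ with
\begin{equation}\label{test}
\varphi(x)=1,\qquad\varphi=0\text{ off }B(x,r),\qquad\|\varphi\|\leq C,\qquad\|\Delta\varphi\|\leq Cr^{-\beta},
\end{equation}
since then \eqref{dynkin} gives $C\,\PP_x(\tau(x,r)>t)\geq1-Ctr^{-\beta}$. This covers all the p.c.f.\ fractals of \cite{RST}, with any resistance factors $r_j<1$ and measure factors $\mu_j$. Indeed, let $\varphi$ be $1$ on an $m$-cell containing $x$ and $0$ at the level $m$ vertices outside that cell. Interpolate on the other cells using the functions of \cite[Lemma 4.2]{RST}, which take prescribed boundary values while their Laplacians and normal derivatives vanish at the boundary. Then $\varphi$ is bounded independently of $m$, is supported on the cells touching the given one, and has $\|\Delta\varphi\|\leq C(\min_jr_j\mu_j)^{-m}$. Cell diameters decay geometrically, so \eqref{test} holds for large $\beta$. The same argument applies to two copies of the fractal glued along their boundary, which is how we treat boundary points without a Neumann condition.

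\subsection*{Jets on a closed set}

At a general point of a fractal there is no distinguished Taylor polynomial. We therefore represent a jet by local functions that may depend on the scale, as is done on subsets of $\mathbb R^n$ in \cite{JW}. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Thus $\omega(r)\geq\min(r,1)$, and $\omega(sr)\leq s\omega(r)$ for $s\geq1$. Every bounded function on $(0,1]$ tending to $0$ at $0$ is dominated by a multiple of a modulus.

\begin{definition}
Let $E\subset X$ be closed and non-empty, and let $k\geq1$ be an integer. A \emph{Whitney field of order $k$} on $E$ is a family $p_{x,r}\in\D^k(B(x,r))$, $x\in E$, $0<r\leq R$, where $R\leq1$, with the following property. There are a constant $M$, a modulus $\omega$ and a function $a$ on $E$ such that $|p_{x,r}|\leq M$, $|a|\leq M$ and
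\begin{align}
|\Delta^kp_{x,r}-a(x)|&\leq M\omega(r)&&\text{on }B(x,r),\label{W1}\\
|p_{x,r}-p_{y,s}|&\leq M\omega(r)r^{k\beta}&&\text{on }B(x,r)\cap B(y,s),\quad s\leq r.\label{W2}
\end{align}
The field is \emph{polyharmonic} if $\Delta^kp_{x,r}\equiv a(x)$. Its \emph{value} is the function $x\mapsto\lim_{r\to0}p_{x,r}(x)$ on $E$. A field of infinite order is a sequence of fields $p^k$ of orders $k=1,2,\dots$, each with its own $M$, $\omega$ and $R$, such that $\sup_{B(x,r)}|p^{k+1}_{x,r}-p^k_{x,r}|=o(r^{k\beta})$ as $r\to0$, uniformly in $x\in E$.
\end{definition}

For compact $E\subset\mathbb R$, with $\beta=2$ and polynomials $p_{x,r}$ of degree at most $2k$ not depending on $r$, this is Whitney's condition for the class $C^{2k}$.

\section{Partitions from products of resolvents}\label{resolvents}

Fix $0<r\leq1$, continuous functions $\chi^1,\dots,\chi^I\geq0$ with sum $1$, and a non-decreasing positive sequence $(\lambda_j)_{j\geq1}$ such that, for some $\nu>0$,
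\begin{equation}\label{admissible}
\lambda_{2j}\leq2^\nu\lambda_j,\qquad\sigma=\sum_j\lambda_j^{-1/\beta}\leq\frac{\kappa r}{24}.
\end{equation}
Then $\lambda_1\geq24$, and $\lambda_m\leq(2m/k)^\nu\lambda_k$ for $m\geq k$. Let $\xi_j$ be exponential variables with rates $\lambda_j$, independent of each other and of $Y$. Their sum $S$ has finite mean. By the product of any finite or infinite collection of the $J_{\lambda_j}$ we mean the operator $g\mapsto\EE_xg(Y_{S'})$ on $C_b$, where $S'$ is the sum of the corresponding $\xi_j$. Let $A$ be the product of all of them.

An \emph{$r$-weight} is a function $w\geq1$ with $w(y)\leq e^{d(x,y)/r}w(x)$ for all $x,y$. We write $\|g\|_w=\|g/w\|$. The case $w=1$ is allowed; other weights will serve to localize our estimates.

\begin{theorem}\label{split}
There are positive linear operators $W^i:C_b\to\D^\infty$ with $\sum_iW^i=A$, such that $W^ig$ vanishes at points of distance greater than $r$ from $\sppt\chi^i$. For every $r$-weight $w$,
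\begin{equation}\label{splitest}
\|\Delta^kW^ig\|_w\leq C^{k+1}\lambda_k^k\|g\|_w\qquad(k\geq0),
\end{equation}
where $\lambda_0^0$ means $1$ and $C$ depends only on $\nu$.
\end{theorem}

The idea is to apply the factors of $A$ to $\chi^ig$ in blocks of length $2^n$. After each block we remove whatever has traveled too far and redistribute it using the $\chi^i$. The amount moved is of order $\exp(-2^n)$, which outweighs the cost of smoothing it with the later factors.

\begin{proof}
Let $Y^*=\sup_{t\leq S}d(Y_0,Y_t)$ and $\lambda=(2\sigma)^{-\beta}$. Since $\sum_j\lambda/\lambda_j\leq1/2$, we have $\EE e^{\lambda S}=\prod_j(1-\lambda/\lambda_j)^{-1}\leq2$. By \eqref{tail}, $\PP_x(Y^*\geq\rho)\leq2\exp(1-12\rho/r)$, so
\begin{equation}\label{moment}
\EE_xe^{2Y^*/r}\leq C.
\end{equation}
In particular, all the products above are bounded for $\|\cdot\|_w$ by one absolute constant. Put
\[
Q_n=\prod_{2^n\leq j<2^{n+1}}J_{\lambda_j},\qquad A_n=\prod_{j\geq2^n}J_{\lambda_j}\qquad(n\geq0).
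\]
Applying $\Delta J_\lambda=\lambda(J_\lambda-I)$ to the first $k$ factors shows that $A_n$ maps $C_b$ into $\D^\infty$ and
\begin{equation}\label{An}
\|\Delta^kA_ng\|_w\leq C(2\lambda_{2^n+k})^k\|g\|_w.
\end{equation}

Let $\epsilon_n=6\kappa^{-1}2^n\lambda_{2^n}^{-1/\beta}$ and $\rho_n=2\sum_{l<n}\epsilon_l$. Monotonicity of $\lambda_j$ gives $\rho_n\leq24\sigma/\kappa\leq r$. If $S_n$ is the random time belonging to $Q_n$, then \eqref{tail} with $\lambda=\lambda_{2^n}/2$ gives
\begin{equation}\label{leak}
\PP_x\bigl(\tau(x,\epsilon_n)\leq S_n\bigr)\leq2^{2^n}\exp(1-3\cdot2^n)\leq\exp(1-2^{n+1}).
\end{equation}
Write $d_i$ for the distance to $\sppt\chi^i$. Choose continuous $\zeta_n^i:X\to[0,1]$, equal to $0$ where $d_i\leq\rho_n+\epsilon_n$ and to $1$ where $d_i\geq\rho_{n+1}$. Define
\[
u_0^i=\chi^ig,\qquad v_n^i=Q_nu_n^i,\qquad u_{n+1}^i=(1-\zeta_n^i)v_n^i+\chi^i\sum_l\zeta_n^lv_n^l.
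\]
These operations are linear and positive, and $u_n^i=0$ where $d_i>\rho_n$. By induction,
\[
\sum_iu_n^i=Q_{n-1}\cdots Q_0g,\qquad s_n:=\sum_i|u_n^i|\leq Q_{n-1}\cdots Q_0|g|.
\]
If $\zeta_n^l(x)\neq0$, then $u_n^l$ vanishes on $B(x,\epsilon_n)$. Hence $e_n^i=u_{n+1}^i-v_n^i$ satisfies
\[
|e_n^i(x)|\leq2\sum_l\zeta_n^l(x)|v_n^l(x)|\leq2\,\EE_x\bigl[s_n(Y_{S_n});\,\tau(x,\epsilon_n)\leq S_n\bigr].
\]
As $s_n\leq C\|g\|_ww$, the Cauchy--Schwarz inequality with \eqref{moment} and \eqref{leak} gives $\|e_n^i\|_w\leq C\exp(-2^n)\|g\|_w$.

Since $A_{n+1}u_{n+1}^i=A_nu_n^i+A_{n+1}e_n^i$, we may set
\begin{equation}\label{Wdef}
W^ig=A_0u_0^i+\sum_{n\geq0}A_{n+1}e_n^i=\lim_{n\to\infty}A_nu_n^i.
\end{equation}
For $k\geq1$ and $y=2^n/k$ we have
\[
\lambda_{2^{n+1}+k}^k\exp(-2^{n-1})\leq\lambda_k^k\bigl((2+4y)^\nu e^{-y/2}\bigr)^k\leq C^k\lambda_k^k.
\]
By \eqref{An}, then, $\|\Delta^kA_{n+1}e_n^i\|_w\leq C^{k+1}\lambda_k^k\exp(-2^{n-1})\|g\|_w$. The first term of \eqref{Wdef} is bounded directly by \eqref{An}. Taking $w=1$ shows that $W^ig$ is smooth, and summing for general $w$ gives \eqref{splitest}.

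Positivity and $\sum_iW^i=A$ follow from the limit in \eqref{Wdef}. If $d_i(x)>r$, the functions $u_n^i$ are bounded by $\|g\|$ and vanish on a fixed ball about $x$. The time belonging to $A_n$ tends to $0$, so $A_nu_n^i(x)\to0$.
\end{proof}

To partition a given function we must invert $A$. Write
\[
D(z)=\prod_j(1+z/\lambda_j)=\sum_{m\geq0}c_mz^m.
\]

\begin{lemma}\label{invert}
If $f$ is smooth and $\sum_mc_m\|\Delta^mf\|<\infty$, then $g=D(-\Delta)f=\sum_mc_m(-\Delta)^mf$ satisfies $Ag=f$. Hence $f=\sum_iW^ig$.
\end{lemma}

\begin{proof}
The coefficients of the partial products increase to $c_m$, so the functions $g_n=\prod_{j\leq n}(I-\Delta/\lambda_j)f$ converge uniformly to $g$. Let $n\to\infty$ in $J_{\lambda_1}\cdots J_{\lambda_n}g_n=f$.
\end{proof}

\begin{corollary}\label{gevrey}
Given $r$, the $\chi^i$ and $b\geq1$, put
\[
[f]_{r,w}=\sup_{m\geq0}\,(m!)^{-\beta}(r/b)^{m\beta}\|\Delta^mf\|_w.
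\]
There are linear operators $T^i$, defined on the smooth functions with $[f]_{r,1}<\infty$, such that $\sum_iT^if=f$ and $T^if$ is smooth and vanishes at distance greater than $r$ from $\sppt\chi^i$. For all $k\geq0$ and all $r$-weights $w$,
\[
\|\Delta^kT^if\|_w\leq C(k,b,\beta,\eta)\,r^{-k\beta}[f]_{r,w}.
\]
\end{corollary}

\begin{proof}
Take $\lambda_j=(Lj^2/r)^\beta$ with $L=\max(4b,48/\kappa)$. Then $\sigma\leq2r/L$ and \eqref{admissible} holds with $\nu=2\beta$. Since $\beta>1$,
\[
c_m\leq\Bigl(\sum_{j_1<\dots<j_m}(\lambda_{j_1}\cdots\lambda_{j_m})^{-1/\beta}\Bigr)^\beta\leq\Bigl(\frac{\sigma^m}{m!}\Bigr)^\beta.
\]
As $\sigma b/r\leq1/2$, it follows that $\sum_mc_m\|\Delta^mf\|_w\leq2[f]_{r,w}$. Set $T^i=W^iD(-\Delta)$.
\end{proof}

\section{A Whitney extension theorem}\label{whitneysection}

In this section $E$ is closed and non-empty, $d_E$ is the distance to $E$, and $\delta(r)=\omega(r)r^{k\beta}$. Until the corollaries, constants $C$ depend only on $k$, $R$, $\beta$ and $\eta$. In particular they do not depend on $E$ or $\omega$.

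\begin{theorem}\label{whitney}
Assume \eqref{A1}.
\begin{enumerate}
\item[(a)] For each Whitney field of finite order $k$ on $E$ there is $F\in\D^k$, of norm at most $CM$, such that for $x\in E$ and $r\leq R$
\begin{equation}\label{contact}
|\Delta^j(F-p_{x,r})|\leq CM\omega(r)r^{(k-j)\beta}
\end{equation}
on $B(x,r)$ if $j=0$ or $j=k$, and on $B(x,r/2)$ if $0<j<k$. The function $F$ depends linearly on the field and is smooth near each point outside $E$.
\item[(b)] For each Whitney field of infinite order on $E$ there is a smooth $F$ such that, for every $k$, $\sup_{B(x,r)}|F-p^k_{x,r}|=o(r^{k\beta})$ uniformly in $x\in E$.
\end{enumerate}
Conversely, if a diffusion satisfies \textup{(a)} for $k=R=1$, with $C$ independent of $E$ and $\omega$, then it satisfies \eqref{A1}.
\end{theorem}

We first glue the jets into a function $h$ that is merely continuous, and then smooth $h$ near each point $z$ at the scale $d_E(z)$. The second step is performed by the following operator, which is the same for all orders.

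\begin{proposition}\label{regularize}
There is a linear map $\Reg_E$ from $C_b$ to functions on $X$, independent of $k$, $R$ and $\omega$, with the following property. Suppose that $\|h\|\leq1$, $|a|\leq1$, and that for $x\in E$ and $r\leq R$ there are $p_{x,r}\in\D^k(B(x,r))$ with
\begin{equation}\label{hyp}
|h-p_{x,r}|\leq\delta(r),\qquad|\Delta^kp_{x,r}-a(x)|\leq\omega(r)\qquad\text{on }B(x,r).
\end{equation}
Then $F=\Reg_Eh$ lies in $\D^k$, has norm at most $C$, is smooth near each point outside $E$, and satisfies
\[
|F-h|\leq C\delta(d_E),\qquad|\Delta^kF(z)-a(x)|\leq C\omega(d(x,z))\quad(x\in E,\ z\in X).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{whitney}]
(a) Take a locally finite continuous partition of unity $\{\psi_i\}$ on $X\setminus E$ with $\sppt\psi_i\subset B(z_i,s_i/2)$, where $s_i=d_E(z_i)$. Choose $x_i\in E$ with $d(x_i,z_i)<2s_i$. Let $h$ be the value of the field on $E$, and let $h=\sum_i\psi_ip_{x_i,3s_i}$ off $E$, omitting the terms with $3s_i>R$. Then $|h|\leq M$.

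If $\psi_i(z)\neq0$, then $z\in B(x_i,3s_i)$ and $3s_i\leq6d_E(z)$. So \eqref{W2} gives $|h-p_{x,r}|\leq M\delta(6r)$ on $B(x,r)$ when $r\leq R/6$. For larger $r$ the difference is at most $2M$. In all cases
\begin{equation}\label{glue}
|h-p_{x,r}|\leq CM\delta(r)\quad\text{on }B(x,r).
\end{equation}
This also shows that $h$ is continuous at points of $E$, so $h\in C_b$. Let $F=\Reg_Eh$. Proposition~\ref{regularize}, applied to $h/(CM)$, gives all the assertions except \eqref{contact} for $0<j<k$. That case follows from Lemma~\ref{interp} below.

(b) Let $h_k$ be obtained from $p^k$ as in (a). By \eqref{glue} and the compatibility of $p^k$ with $p^{k+1}$, we have $h_{k+1}-h_k=o(d_E^{k\beta})$ uniformly as $d_E\to0$. Choose $\epsilon_k\in(0,1]$ so that $|h_{k+1}-h_k|\leq2^{-k}d_E^{k\beta}$ where $d_E\leq\epsilon_k$. Take continuous $\zeta_k:X\to[0,1]$, equal to $1$ where $d_E\leq\epsilon_k/2$ and to $0$ where $d_E\geq\epsilon_k$. Then
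\[
h=h_1+\sum_k\zeta_k(h_{k+1}-h_k)
\]
is in $C_b$, and $h-h_k=o(d_E^{k\beta})$ uniformly for each $k$. Thus for each $k$ the pair $h$, $p^k$ satisfies the hypotheses of the proposition, with some modulus, after division by a constant. The function $F=\Reg_Eh$ has the required properties.

For the converse fix $x$ and $r\leq1$, and let $E=\{x\}\cup(X\setminus B(x,r))$. Let $p_{y,s}$ be the constant $r^\beta$ if $y=x$ and $s\leq r/2$, and $0$ otherwise. If two balls carrying different constants meet, one of them has radius greater than $r/2$. So this is a field of order $1$ with $a=0$, $M=2^\beta$ and $\omega(s)=\min(2s/r,1)$. If $F$ is its extension, then $\varphi=r^{-\beta}F$ satisfies \eqref{test}, and \eqref{A1} follows.
\end{proof}

The proof of the proposition rests on a Taylor formula in time. Let $q\in\D^k(U)$, and let $V$ be open with $z\in V$ and $\overline V\subset U$. Put $b_j(t)=\EE_z[\Delta^jq(Y_t);\,t<\tau_V]$. For $j<k$, formula \eqref{dynkin} says that $b_j(t)$ differs from $\Delta^jq(z)+\int_0^tb_{j+1}$ by at most $\PP_z(\tau_V\leq t)\sup_{\overline V}|\Delta^jq|$. Iterating,
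\begin{multline}\label{taylor}
\biggl|b_0(t)-\sum_{j<k}\frac{t^j}{j!}\Delta^jq(z)-\int_0^t\frac{(t-s)^{k-1}}{(k-1)!}b_k(s)\,ds\biggr|\\
\leq\PP_z(\tau_V\leq t)\sum_{j<k}t^j\sup_{\overline V}|\Delta^jq|.
\end{multline}

\begin{lemma}\label{interp}
Let $r\leq1$ and $q\in\D^k(B(x,r))$, with $|q|\leq1$ and $|\Delta^kq|\leq r^{-k\beta}$. Then $|\Delta^jq|\leq Cr^{-j\beta}$ on $B(x,r/2)$ for $j<k$.
\end{lemma}

\begin{proof}
Let $\varrho(z)=r-d(x,z)$, and let $\Theta<\infty$ be the supremum of $\varrho^{j\beta}|\Delta^jq|$ over $B(x,r)$ and $j<k$. Fix $z\in B(x,r)$ and $\epsilon\in(0,1]$, and use \eqref{taylor} with $V=B(z,\varrho(z)/2)$. On $\overline V$ we have $|\Delta^jq|\leq C\Theta\varrho(z)^{-j\beta}$. By \eqref{tail} with $1/\lambda=\epsilon\varrho(z)^\beta$,
\[
\Bigl|\sum_{j<k}\frac{t^j}{j!}\Delta^jq(z)\Bigr|\leq2+C\Theta\exp(-\kappa\epsilon^{-1/\beta}/2)\qquad(0\leq t\leq\epsilon\varrho(z)^\beta).
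\]
All norms on the polynomials of degree less than $k$ are equivalent, so rescaling $t$ gives $\Theta\leq C\epsilon^{-k}\bigl(1+\Theta\exp(-\kappa\epsilon^{-1/\beta}/2)\bigr)$. For small enough $\epsilon$ this yields $\Theta\leq C$.
\end{proof}

\begin{lemma}\label{expansion}
Under the hypotheses of Proposition~\ref{regularize}, let $x\in E$, $\rho>0$ and $d(x,z)\leq\rho$. There is a polynomial $\pi$ with $\pi^{(k)}\equiv a(x)$ such that
\[
|P_th(z)-\pi(t)|\leq C\delta(\rho)(1+t\rho^{-\beta})^{k+1}\qquad(t\geq0).
\]
\end{lemma}

\begin{proof}
We first find a polynomial $\pi_\rho$ that works for $t\leq\rho^\beta$. If $\rho>R/8$, then $\pi_\rho(t)=a(x)t^k/k!$ will do. Otherwise put $s_l=2^{l+3}\rho$, and let $L$ be the last index with $s_L\leq R$. Set $p_l=p_{x,s_l}$ for $0\leq l\leq L$, and $p_{L+1}=0$. Since $s_L>R/2$, the inequalities \eqref{hyp} hold up to a factor $C$ for $p_{L+1}$ as well. Hence $q_l=p_l-p_{l+1}$ satisfies $|q_l|\leq C\delta(s_l)$ and $|\Delta^kq_l|\leq C\omega(s_l)$ on $B(x,s_l)$.

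Let $V_l=B(z,2^l\rho)$, whose closure lies in $B(x,s_l/2)$, and write $\tau_l=\tau_{V_l}$. For $t\leq\rho^\beta$ we have $\PP_z(\tau_l\leq t)\leq C\exp(-\kappa2^l)$ by \eqref{tail}. By Lemma~\ref{interp}, the error in \eqref{taylor} for $q_l$ and $V_l$ is at most $C\delta(s_l)\exp(-\kappa2^l)$. These errors have sum at most $C\delta(\rho)$.

Let $\ell(t)$ be the least $l\leq L$ with $t<\tau_l$, or $L+1$ if there is none. The $\tau_l$ increase with $l$, so
\[
\sum_{l\leq L}\Delta^jq_l(Y_t)1_{\{t<\tau_l\}}=\Delta^jp_{\ell(t)}(Y_t).
\]
Adding the formulas \eqref{taylor} therefore shows that $\EE_zp_{\ell(t)}(Y_t)$ is within $C\delta(\rho)$ of
\[
\sum_{j<k}\frac{t^j}{j!}\Delta^jp_0(z)+\int_0^t\frac{(t-s)^{k-1}}{(k-1)!}\,\EE_z\Delta^kp_{\ell(s)}(Y_s)\,ds.
\]
For $s\leq\rho^\beta$ we have $\PP_z(\ell(s)=l)\leq C\exp(-\kappa2^{l-1})$. Summing \eqref{hyp} against these probabilities gives
\[
|\EE_zp_{\ell(t)}(Y_t)-P_th(z)|\leq C\delta(\rho),\qquad|\EE_z\Delta^kp_{\ell(s)}(Y_s)-a(x)|\leq C\omega(\rho).
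\]
So we may take $\pi_\rho(t)=\sum_{j<k}t^j\Delta^jp_0(z)/j!+a(x)t^k/k!$.

Now let $(2^{l-1}\rho)^\beta<t\leq(2^l\rho)^\beta$ with $l\geq1$. For $i<l$ the polynomial $\pi_{2^{i+1}\rho}-\pi_{2^i\rho}$ is bounded by $C\delta(2^i\rho)$ on $[0,(2^i\rho)^\beta]$, and hence by $C\delta(2^i\rho)2^{(l-i)k\beta}$ at $t$. Consequently
\[
|P_th(z)-\pi_\rho(t)|\leq C\sum_{i=0}^l\delta(2^i\rho)2^{(l-i)k\beta}\leq C\delta(\rho)2^{l(k\beta+1)},
\]
and $\pi=\pi_\rho$ works for all $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{regularize}]
There is a continuous, rapidly decreasing $\psi$ on $[1,\infty)$ with integral $1$ and all higher moments zero \cite[Chapter VI, \S3.2]{Stein}. Since $\beta>1$, there are also $b\geq2$ and a smooth $\theta$, supported in $[1,2]$ and of integral $1$, with $\|\theta^{(m)}\|\leq C(m!)^\beta(b/2)^{m\beta}$ \cite[Theorem 1.3.5]{Hormander}. The function $\phi(t)=\int_1^\infty\psi(s)\theta(t/s)s^{-1}ds$ is supported in $[1,\infty)$, has integral $1$ and all higher moments zero, and satisfies
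\begin{equation}\label{phi}
\int|\phi^{(m)}(t)|(1+t)^{k+1}dt\leq C(m!)^\beta(b/2)^{m\beta}\qquad(m\geq0).
\end{equation}
Here $\phi$ and $b$ depend only on $\beta$. For $n\geq0$ put
\[
r_n=2^{-n},\qquad G_n=\int\phi(t)P_{r_n^\beta t}h\,dt,\qquad f_n=G_{n+1}-G_n.
\]
Then
\begin{equation}\label{Gder}
\Delta^mG_n=(-1)^mr_n^{-m\beta}\int\phi^{(m)}(t)P_{r_n^\beta t}h\,dt,
\end{equation}
so $[f_n]_{r_n,1}<\infty$ for every $h\in C_b$.

Apply Corollary~\ref{gevrey} with $r=r_n$ and $I=2$, taking $\chi^1=1$ where $d_E\leq3r_n$ and $\chi^1=0$ where $d_E\geq4r_n$. Write $T_n$ for the resulting operator $T^1$. Then
\begin{equation}\label{exact}
T_nf_n=f_n\text{ where }d_E<2r_n,\qquad T_nf_n=0\text{ where }d_E>5r_n.
\end{equation}
Define
\[
F_L=G_0+\sum_{n<L}T_nf_n,\qquad\Reg_Eh=\lim_{L\to\infty}F_L.
\]
The limit exists pointwise. On $E$ we have $F_L=G_L\to h$, and near any other point the smooth functions $F_L$ are eventually independent of $L$. The map $\Reg_E$ is linear and does not involve $k$, $R$ or $\omega$.

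Now assume the hypotheses of the proposition. Given $x\in E$, $z$ and $n$, take $\pi$ from Lemma~\ref{expansion} with $\rho=r_n+d(x,z)$. If $P_sh(z)$ is replaced by $\pi(s)$ in \eqref{Gder}, the result is $\pi^{(m)}(0)$, by integration by parts and the moment conditions. So \eqref{phi} gives
\[
|\Delta^mG_l(z)-\pi^{(m)}(0)|\leq C\delta(\rho)(m!)^\beta(b/r_n)^{m\beta}\qquad(l=n,n+1;\ m\geq0).
\]
We draw two conclusions. First, $|\pi(0)-h(z)|\leq C\delta(\rho)$ and $\pi^{(k)}(0)=a(x)$, so
\begin{equation}\label{Gest}
|G_n(z)-h(z)|\leq C\delta(r_n),\quad|\Delta^kG_n(z)-a(x)|\leq C\omega(r_n)\quad\text{if }d(x,z)\leq3r_n.
\end{equation}
Using this for two points $x,y\in E$, with $z=y$ and $r_n$ comparable to $d(x,y)$, gives $|a(x)-a(y)|\leq C\omega(d(x,y))$. (For $d(x,y)\geq1$ that bound is trivial.) Second, we may choose $x$ with $d(x,z)\leq d_E(z)+r_n$. Then $\delta(\rho)\leq C\delta(r_n)w_n(z)$ for the $r_n$-weight $w_n=\exp(d_E/r_n)$, and so
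\begin{equation}\label{fn}
[f_n]_{r_n,w_n}\leq C\delta(r_n).
\end{equation}
As $w_n\leq e^5$ on the support of $T_nf_n$, Corollary~\ref{gevrey} yields
\begin{equation}\label{Tn}
\|T_nf_n\|\leq C\delta(r_n),\qquad\|\Delta^kT_nf_n\|\leq C\omega(r_n).
\end{equation}

Suppose $d_E(z)<2$, and let $m\leq L$ be the largest index with $d_E(z)<2r_m$. By \eqref{exact}, $F_L=G_m+\sum_{m\leq n<L}T_nf_n$ near $z$. If $m<L$ then $d_E(z)\geq r_m$, so the terms with $n\geq m+3$ vanish near $z$. From \eqref{Gest} and \eqref{Tn} we get
\begin{equation}\label{FL}
|F_L(z)-h(z)|\leq C\delta(r_m),\qquad|\Delta^kF_L(z)-a(y)|\leq C\omega(r_m)
\end{equation}
for all $y\in E$ with $d(y,z)\leq3r_m$. Where $d_E\geq2$, only $G_0$, $T_0f_0$ and $T_1f_1$ contribute. Thus $\|F_L\|+\|\Delta^kF_L\|\leq C$.

Let $L'>L\geq2$. Then $F_{L'}=F_L$ where $d_E>5r_L$. At any other point $z$, the indices $m$ for both $L$ and $L'$ are at least $L-2$. Using \eqref{FL} for both, with one $y$ such that $d(y,z)\leq d_E(z)+r_{L'}$, we find
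\[
\|F_{L'}-F_L\|+\|\Delta^k(F_{L'}-F_L)\|\leq C\omega(r_L).
\]
Lemma~\ref{interp} on balls of radius $1$ controls the intermediate powers. Hence $F_L\to F$ in $\D^k$, and $F$ has norm at most $C$.

Finally let $L\to\infty$ in \eqref{FL}. If $z\in E$, then $m\to\infty$ and we may take $y=z$. Otherwise $m$ stabilizes at an index with $r_m\leq d_E(z)$. Together with the bound on $|a(x)-a(y)|$, this gives the two stated estimates where $d_E<2$. Elsewhere they follow from the norm bound.
\end{proof}

Under \eqref{A2} every function has polyharmonic jets, so the theorem gives a description of traces.

\begin{corollary}\label{trace}
Assume \eqref{A1} and \eqref{A2}. Let $E$ be compact and $1\leq k\leq\infty$. A function on $E$ is the restriction of an element of $\D^k$ if and only if it is the value of a polyharmonic Whitney field of order $k$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{whitney}. For necessity let $F\in\D^k$ with $k$ finite, and let $x\in E$, $r\leq1/(2\Lambda)$ and $\lambda=r^{-\beta}$. Take a continuous $\chi:X\to[0,1]$ that is $1$ on $B(x,r)$ and $0$ off $B(x,2r)$. Since $\|P_t\chi\|$ does not increase with $t$, \eqref{A2} shows that the operator $Kg=J_\lambda(\chi g)$ has norm at most $1-\frac12\exp(-2^\beta\Lambda)$. So $\Gamma g=-r^\beta\sum_{n\geq1}K^ng$ converges, and $\|\Gamma g\|\leq Cr^\beta\|\chi g\|$. From $\Gamma g=J_\lambda(\chi\Gamma g-r^\beta\chi g)$ we see that $\Delta\Gamma g=g$ on $B(x,r)$.

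Put $a=\Delta^kF|_E$ and $p_{x,r}=F-\Gamma^k(\Delta^kF-a(x))$ on $B(x,r)$. Then $\Delta^kp_{x,r}=a(x)$. By compactness, $F-p_{x,r}=o(r^{k\beta})$ uniformly in $x\in E$. This gives \eqref{W2} and shows that the value of the field is $F|_E$. When $F$ is smooth it also shows that the fields of successive orders are compatible.
\end{proof}

\begin{corollary}\label{borel}
Assume \eqref{A1}, and let $\Omega$ be a neighborhood of any point $x\in X$. For $l\geq0$ let $q_l$ be smooth near $x$, with $q_l=O(d(x,\cdot)^{N_l})$, where $0\leq N_l\uparrow\infty$. There is a smooth $F$ supported in $\Omega$ such that, near $x$,
\[
\Delta^j\Bigl(F-\sum_{l<L}q_l\Bigr)=O\bigl(d(x,\cdot)^{N_L-j\beta}\bigr)\qquad\text{for all $j$ and $L$}.
\]
\end{corollary}

\begin{proof}
Choose $B(x,2\epsilon)\subset\Omega$ and let $E=\{x\}\cup(X\setminus B(x,\epsilon))$. For $r$ below a small radius depending on $k$, put $p^k_{x,r}=\sum_{N_l\leq k\beta}q_l$, and $p^k_{y,r}=0$ for $y\neq x$. This is a field of infinite order, and its extension satisfies the estimate for $j=0$. For other $j$ apply Lemma~\ref{interp} with $k>j$ and $k\beta\geq N_L$.
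\end{proof}

\begin{remark}
To recover \cite[Theorem 4.3]{RST}, let $q$ be a boundary point of a p.c.f.\ fractal, fixed by the similarity $F_i$. The map $p\mapsto p\circ F_i$ preserves each finite dimensional space $\ker\Delta^l$ of polyharmonic functions. The functionals $\Delta^jp(q)$ and $\partial_n\Delta^jp(q)$ are eigenvectors of its adjoint, with the distinct eigenvalues $(r_i\mu_i)^j$ and $r_i(r_i\mu_i)^j$. Each of them therefore equals $1$ on a generalized eigenfunction that is annihilated by all the others. The eigenvalues tend to $0$, so the orders of vanishing of these functions at $q$ tend to infinity. Reflect them evenly or oddly onto a second copy of the fractal, and apply Corollary~\ref{borel} to arbitrary multiples of them. The other generalized eigenfunctions with non-zero eigenvalue, which carry the tangential derivatives, may be included in the same series.
\end{remark}

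\begin{remark}
Cutting off is also a special case. Let $K$ be compact, $0<r\leq1$, $U=\{d_K<r\}$ and $E=K\cup(X\setminus U)$. Let $\chi:X\to[0,1]$ be continuous, equal to $1$ where $d_K\leq r/3$ and to $0$ where $d_K\geq2r/3$. Apply Proposition~\ref{regularize} with $R=r/3$, taking the jets to be $f$ on $K$ and $0$ off $U$. It shows that the one linear map $f\mapsto\Reg_E(\chi f)$ is bounded from $\D^k(U)$ to $\D^k$ for every $k\geq1$. The resulting function equals $f$ on $K$ and vanishes off $U$.
\end{remark}

\section{The smoothness of a non-negative bump}\label{DCsection}

For any positive sequence $M=(M_k)_{k\geq1}$, let $\D\{M\}$ be the space of smooth $u$ such that $\|\Delta^ku\|\leq B^kM_k$ for some $B$ and all $k\geq1$. The relevant condition on $M$ is
\begin{equation}\label{carleman}
\sum_{k\geq1}d_k<\infty,\qquad\text{where }d_k=\sup_{n\geq k}M_n^{-1/(\beta n)}.
\end{equation}

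\begin{theorem}\label{DC}
Assume \eqref{A1}.
\begin{enumerate}
\item[(a)] Suppose \eqref{carleman} holds. For any continuous partition of unity $\chi^1,\dots,\chi^I$ and $0<r\leq1$ there are non-negative $u^i\in\D\{M\}$ with sum $1$, such that $u^i$ vanishes at distance greater than $r$ from $\sppt\chi^i$. In particular, for $K$ compact and $U\supset K$ open there is $u\in\D\{M\}$ with $0\leq u\leq1$, $u=1$ on $K$ and $\sppt u\subset U$.
\item[(b)] Suppose that $X$ is geodesic, \eqref{A3} holds and \eqref{carleman} fails. If $u\in\D\{M\}$ is non-negative and there is a point $x_0$ with $\Delta^ku(x_0)=0$ for all $k\geq0$, then $u\equiv0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The sequence $d_k$ is non-increasing. Let $d_k'=\max_{j\leq k}d_j(j/k)^2$. This is also non-increasing, with $d_k'\geq d_k$ and $d_{2k}'\geq d_k'/4$. Since $j^2d_j\leq2\sum_{i\leq j}id_i$,
\[
\sum_kd_k'\leq2\sum_kk^{-2}\sum_{i\leq k}id_i\leq4\sum_id_i<\infty.
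\]
For large $L$ the sequence $\lambda_k=(L/d_k')^\beta$ therefore satisfies \eqref{admissible}, and $\lambda_k^k\leq L^{\beta k}M_k$. As $A1=1$, the functions $u^i=W^i1$ of Theorem~\ref{split} have the required properties. The last assertion is the case $I=2$.

(b) Normalize so that $u\leq1$, and let $q$ and $\gamma$ be the constants of Lemma~\ref{propagate} below. That lemma applies for each $n$, with $t_n=\min\bigl(t_0,\gamma/(BM_n^{1/n})\bigr)$ and $\rho(n)=nt_n^{1/\beta}$.

Let $a_j$ be the maximum of $nM_n^{-1/(\beta n)}$ over $2^j\leq n<2^{j+1}$. Then $d_k\leq\sum_{2^{j+1}>k}2^{-j}a_j$, so $\sum_kd_k\leq2\sum_ja_j$ and the latter series diverges. For a maximizing $n$ we have $\rho(n)\geq c\min(1,a_j)$. Keeping only the even or only the odd $j$, we obtain integers $n_i$ with $n_{i+1}\geq2n_i$ and $\sum_i\rho(n_i)=\infty$.

Let $R_i\leq\infty$ be the largest radius such that $u\leq e^{-qn_i}$ on $B(x_0,R_i)$. Part (i) of the lemma gives $R_i\geq2\rho(n_i)$. Suppose $R_i\leq d(x_0,y)<R_i+\rho(n_i)$, and take $x$ on a geodesic from $x_0$ to $y$ with $d(x,y)=2\rho(n_i)$. Then $B(x,\rho(n_i))\subset B(x_0,R_i)$, so part (ii) gives $u(y)\leq e^{-qn_i/2}\leq e^{-qn_{i-1}}$. Thus $R_{i-1}\geq R_i+\rho(n_i)$. It follows that $R_i\geq\sum_{l>i}\rho(n_l)=\infty$ for every $i$, and so $u\equiv0$.
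\end{proof}

\begin{lemma}\label{propagate}
Suppose that $X$ is geodesic and \eqref{A1} and \eqref{A3} hold. There are constants $q,\gamma>0$ with the following property. Let $0\leq u\leq1$ be smooth, $n\geq1$, $0<t\leq t_0$ and $t^n\|\Delta^nu\|\leq\gamma^n$. Put $\rho=nt^{1/\beta}$ and let $d(x,y)\leq2\rho$.
\begin{enumerate}
\item[(i)] If $\Delta^ju(x)=0$ for $0\leq j<n$, then $u(y)\leq e^{-qn}$.
\item[(ii)] If $u\leq e^{-qn}$ on $B(x,\rho)$, then $u(y)\leq e^{-qn/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m=\max_{0\leq i\leq2Nn}P_{it}u(x)$. Since $\|(I-P_t)^nu\|\leq t^n\|\Delta^nu\|$, the binomial theorem gives $u(y)\leq2^n\max_{1\leq j\leq n}P_{jt}u(y)+\gamma^n$. Join $y$ to $x$ by $2n$ steps of length at most $t^{1/\beta}$ and apply \eqref{A3} at each. Each step increases the time by $(N-1)t$, so
\begin{equation}\label{back}
u(y)\leq(2H^2)^n\mathfrak m+\gamma^n.
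\end{equation}
In case (i), Taylor's formula for $s\mapsto P_su(x)$ gives $\mathfrak m\leq(2Nn\gamma)^n/n!\leq(2eN\gamma)^n$.

For case (ii), let $K$ be a large integer, and put $q=\kappa K^{1/\beta}$ and $s=t/K$. By \eqref{tail} with $\lambda=1/s$,
\[
P_{js}u(x)\leq e^{-qn}+\PP_x\bigl(\tau(x,\rho)\leq ns\bigr)\leq(1+e^{n+1})e^{-qn}\qquad(0\leq j\leq n).
\]
We extrapolate from these short times by Newton's formula
\[
z^l=\sum_{j<n}\binom lj(z-1)^j+(z-1)^n\sum_{i=0}^{l-n}\binom{l-1-i}{n-1}z^i,
\]
in which the coefficients of the last sum add up to $\binom ln$. Substitute $z=P_s$, apply the result to $u$, and evaluate at $x$. For $l\leq2NnK$ we have $\sum_{j\leq n}\binom lj\leq(2eNK)^n$, while $\|(P_s-I)^nu\|\leq(\gamma/K)^n$. Therefore
\[
\mathfrak m\leq(4eNK)^n(1+e^{n+1})e^{-qn}+(2eN\gamma)^n.
\]

Inserting these bounds in \eqref{back}, we find $C=C(H,N)\geq1$ such that $u(y)\leq(C\gamma)^n$ in case (i), and $u(y)\leq(CK)^ne^{-qn}+(C\gamma)^n$ in case (ii). Choose $K$ so large that $2CK\leq e^{q/2}$, and put $\gamma=e^{-q}/C$.
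\end{proof}

\begin{remark}
The sign condition in Theorem~\ref{DC}(b) is needed. The gasket has eigenfunctions that vanish on open sets \cite{BK}, and these satisfy $\|\Delta^ku\|\leq B^k$. We do not determine the optimal smoothness of a function of variable sign that is $1$ on one open set and $0$ on another.
\end{remark}

\section{Non-negative partitions of functions}

For regular sequences, such as $M_k=k^{sk}$ with $s>\beta$, Theorem~\ref{DC}(a) extends from the constant function to the whole class. This also gives control of signs for general smooth functions.

\begin{theorem}\label{positive}
Assume \eqref{A1}. Let $X$ be compact and let $U_1,\dots,U_I$ be an open cover.
\begin{enumerate}
\item[(a)] Let $M_k=m_k^k$, where $m_k/k^\beta$ is non-decreasing, $m_{2k}\leq2^\nu m_k$ and $\sum_km_k^{-1/\beta}<\infty$. Every $f\in\D\{M\}$ is a sum of functions $f^i\in\D\{M\}$ with $\sppt f^i\subset U_i$. If $f>0$, they may be taken non-negative.
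\item[(b)] Every smooth $f>0$ is a sum of non-negative smooth functions $f^i$ with $\sppt f^i\subset U_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a continuous partition of unity $\chi^i$ and $0<r\leq1$ so that the closed $r$-neighborhood $K_i$ of $\sppt\chi^i$ lies in $U_i$.

(a) Take $\lambda_j=Lm_j$, which satisfies \eqref{admissible} for large $L$. For $k\geq1$,
\[
\log D(\lambda_k)\leq\sum_{j\leq k}\log\bigl(1+(2k/j)^\nu\bigr)+\sum_{j>k}(k/j)^\beta\leq Ck,
\]
with $C$ independent of $L$. Hence $c_k\leq D(\lambda_k)\lambda_k^{-k}\leq(e^C/L)^k/M_k$. For large $L$, Lemma~\ref{invert} applies, and the functions $f^i=W^iD(-\Delta)f$ lie in $\D\{M\}$ by \eqref{splitest}. Moreover $D(-\Delta)f\to f$ uniformly as $L\to\infty$. If $f>0$ and $L$ is large, positivity of $W^i$ gives $f^i\geq0$.

(b) Let $M_k=k^{2\beta k}$. By Theorem~\ref{DC} there are $u^i\in\D\{M\}$ with $0\leq u^i\leq1$, $u^i=1$ on $K_i$ and $\sppt u^i\subset U_i$. Define $G_n$ and $f_n$ as in the proof of Proposition~\ref{regularize}, with $E=X$ and $h=p_{x,s}=f$. By \eqref{Gder}, \eqref{Gest} and \eqref{fn}, we have $G_n\in\D\{M\}$, $G_n\to f$ uniformly, and $[f_n]_{r_n,1}=O(r_n^{k\beta})$ for every $k$.

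Let $T_n^i$ be the operators of Corollary~\ref{gevrey} for the present $\chi^i$ and the scale $r_n$. The series $g^i=\sum_{n\geq L}T_n^if_n$ converges in every $\D^k$, and $f=G_L+\sum_ig^i$. Put $\epsilon=\min f/(2I)$. For large $L$ we have $\sppt g^i\subset K_i$, $|g^i|\leq\epsilon$ and $G_L-\epsilon\sum_iu^i>0$. Partition this last function into non-negative pieces by (a), and add $g^i+\epsilon u^i\geq0$ to the $i$-th piece.
\end{proof}

In Euclidean space multiplication gives (b) for all $f\geq0$. This is false on the Sierpinski gasket $SG$. We use its standard Laplacian, with boundary points $q_0,q_1,q_2$ and similarities $F_0,F_1,F_2$, and as in \cite{RST} we impose no boundary condition. We need the scaling law $\Delta(u\circ F_i)=\frac15(\Delta u)\circ F_i$, the $\frac15$--$\frac25$ rule for harmonic functions, the boundedness of the Green's operator and the Gauss--Green formula, all of which are in \cite{Strbook}. A function of constant Laplacian similar to the one below is used on the gasket graph in \cite{HS}.

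\begin{theorem}\label{counter}
There is a smooth $f\geq0$ on $SG$ such that, in every decomposition $f=f^1+\dots+f^I$ with $0\leq f^i\in\dom(\Delta^2)$, the support of some $f^i$ contains the whole side $[q_1,q_2]$.
\end{theorem}

\begin{proof}
By symmetry there is a function with constant Laplacian $c>0$ that is $0$ at $q_0,q_1,q_2$ and $-1$ at the midpoints of the three sides. Let $f$ be its sum with the harmonic function having boundary values $(5,0,0)$. Then $f$ is $0$ at the midpoint of $[q_1,q_2]$ and $1$ at the other two midpoints. Comparing Laplacians and boundary values, we find that $f\circ F_1=f\circ F_2=f/5$, and that $f\circ F_0-f/5$ is harmonic with boundary values $(4,1,1)$. Hence $\min f\geq\frac15\min f$, so $f\geq0$.

Suppose $g\in\dom(\Delta^2)$ and $0\leq g\leq f$. We claim that $v=\Delta g$ is constant on $[q_1,q_2]$. For a word $w\in\{1,2\}^m$ put $g_w=g\circ F_w$, so that $0\leq g_w\leq5^{-m}f$. For $i=1,2$ it follows that $g_w=O(5^{-l})$ on $F_i^l(SG)$. The normal derivative at $q_i$ is the limit of $(5/3)^l$ times a sum of two differences of values on this cell. Therefore $g_w(q_i)=\partial_ng_w(q_i)=0$ for $i=1,2$.

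Let $h$ be harmonic with boundary values $(0,1,-1)$, so that $h(q_0)=\partial_nh(q_0)=0$. Every boundary term in the Gauss--Green formula for $g_w$ and $h$ vanishes, and thus
\[
\int h\,(v\circ F_w)\,d\mu=0.
\]
The Laplacian of $v\circ F_w$ is $O(5^{-m})$, so this function is within $O(5^{-m})$ of the harmonic function with the same boundary values. By reflection symmetry, the integral of the latter against $h$ is $\frac12\bigl(v(F_wq_1)-v(F_wq_2)\bigr)\int h^2d\mu$. We conclude that
\[
|v(F_wq_1)-v(F_wq_2)|\leq C5^{-m},
\]
with $C$ independent of $w$ and $m$. The side consists of $2^m$ segments $F_w[q_1,q_2]$. Summing over consecutive segments and letting $m\to\infty$ shows that $v$ takes the same value at all dyadic points of the side, and the claim follows by continuity.

The claim applies to each $f^i$. Since $\sum_i\Delta f^i=c$, some $\Delta f^i$ is a non-zero constant on $[q_1,q_2]$, and the support of this $f^i$ contains the side.
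\end{proof}

\begin{remark}
The function $f$ satisfies the Neumann condition at $q_1$ and $q_2$. At $q_0$, where $f>0$, the condition can be arranged by subtracting a uniformly small smooth function supported near $q_0$, obtained by rescaling the one in \cite[Lemma 4.1]{RST}. The proof is unaffected, so the obstruction persists for the Neumann Laplacian of Theorem~\ref{positive}.
\end{remark}

\end{document}
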